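# Nonvanishing of quadratic Dirichlet $L$-functions without off-diagonal main terms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Chowla [4] conjectured that a quadratic Dirichlet $L$-function never vanishes at $s=\frac12$. Jutila [11] found $\gg X/\log X$ fundamental discriminants up to $X$ with nonzero central value, and Özlük and Snyder [14] obtained the proportion $\frac{15}{16}$ under the Generalized Riemann Hypothesis. The recent preprints [12] and [15] reach density one over function fields. Over $\mathbb Q$, the best unconditional proportion known to us is still that of Soundararajan [16]. We give a short proof of his theorem. Write $\chi_{8d}(n)=\left(\frac{8d}{n}\right)$ for odd $d>0$.

**THEOREM 1** (Soundararajan). *If $\eta>0$ and $X$ is sufficiently large in terms of $\eta$, then*
$$\sum_{\substack{d\le X\\ L(\frac12,\chi_{8d})\ne0}}\mu(2d)^2\ \ge\ \Big(\frac78-\eta\Big)\sum_{d\le X}\mu(2d)^2 .$$

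The proof in [16] compares two mollified moments. Its main difficulty is that, after Poisson summation, the square frequencies contribute a second main term to the second moment. Evaluating that term requires a long calculation with Euler products and gamma factors [16, §5.3]. Conrey and Soundararajan [7] and Conrey and Rodgers [5] carry out such calculations with shifts.

Our observation is that this term need not arise. It comes from two poles, and the functional equation lets us put zeros at those poles by changing the weight on $d$, without changing the moment. This is the content of (1.1) and (1.2) below, and we have not seen it used before. We also keep the mollifier whole instead of expanding it into twisted moments. One lemma then controls both the square-free sieve and the nonzero frequencies of the second moment. Gauss sums at primes dividing the frequency are bounded trivially, and no arithmetic constant has to be calculated. The one deep input, here as in [16], is Heath-Brown's work [10] on real character sums. We do not recover the twisted moments or the third moment of [16].

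Much of the argument is borrowed. The plan of mollifying, sieving, and applying Poisson summation and the large sieve is that of [16]. The shifts and the kernel $2s/(s^2-\tau^2)$ come from [7]. The symmetry among the main terms, visible in [7, Proposition 2.3] and explained by the multiple Dirichlet series of Diaconu, Goldfeld and Hoffstein [8], lies behind our choice of weight. Young [18, §2.1] cancels unwanted poles by putting zeros in the approximate functional equation. The Mellin treatment of Gauss sums is in the manner of [3], [13] and [17]. The diagonal is evaluated as in the conditional calculation of Conrey and Snaith [6] (see also [1]), with a smooth cutoff used as by Green and Tao [9].

We now set up the proof. Fix $0<\theta<1$ and a real, smooth, compactly supported function $P$ on $\mathbb R$ that vanishes on $[\theta,\infty)$. Put
$$\mathcal L=\tfrac12\log X,\qquad M=X^{\theta/2},\qquad Y=X^{(1-\theta)/8},$$
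so that $M/\sqrt X=Y^{-4}$. The mollifier is
$$\mathcal M(d)=\sum_{m\le M}\frac{\lambda(m)\chi_{8d}(m)}{\sqrt m},\qquad \lambda(m)=\mu(m)P\Big(\frac{\log m}{\mathcal L}\Big).$$
Fix also a smooth $\Phi$ with compact support in $(0,1)$. For a weight $W$ write
$$\mathcal S(f;W)=\frac{\pi^2}{4X}\sum_{d\ge1}\mu(2d)^2f(d)W\Big(\frac dX\Big),\qquad \check W(w)=\int_0^\infty W(x)x^w\,dx .$$
Let
$$\Lambda_d(s)=d^{s/2}\gamma(s)L(\tfrac12+s,\chi_{8d}),\qquad \gamma(s)=\Big(\frac8\pi\Big)^{s/2}\frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14)} .$$
For odd square-free $d$, the functional equation says that $\Lambda_d$ is entire and even.

We treat the $j$-th moment for $j=1,2$ together. Let $\tau=t/\mathcal L$, where $t$ is complex and $|t|=1$. Choose shifts and a weight as follows:
$$\begin{array}{lll} j=1:& \delta_1=0, & \Psi(x)=\Phi(x);\\[2pt] j=2:& \delta_1=i\tau,\ \ \delta_2=-i\tau,\quad & \Psi(x)=\Phi(x)+\tau^{-2}\big(x(x\Phi(x))'\big)'.\end{array}$$
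Put $A_j(d)=\prod_{r\le j}\Lambda_d(\tau+\delta_r)$. Since $\Lambda_d$ is even and $(1+i)^2+(1-i)^2=0$, the Taylor series of $A_2(d)$ in $\tau$ has no $\tau^2$ term. So in both cases the Laurent series of $A_j(d)\Psi(x)$ in $\tau$ has constant term $L(\frac12,\chi_{8d})^j\Phi(x)$. Therefore
$$\mathcal S\big(L(\tfrac12,\chi_{8d})^j\mathcal M^j;\Phi\big)=\frac1{2\pi i}\oint_{|t|=1}\mathcal S(A_j\mathcal M^j;\Psi)\,\frac{dt}t . \tag{1.1}$$
The gain is that, when $j=2$, two integrations by parts give
$$\check\Psi(w)=\Big(1+\frac{w^2}{\tau^2}\Big)\check\Phi(w),\qquad\text{so that}\qquad \check\Psi(i\tau)=\check\Psi(-i\tau)=0. \tag{1.2}$$

For an arithmetic function $f$ define
$$Z_f(v,z)=\sum_{\substack{m_1,\dots,m_j\\ n_1,\dots,n_j}}f(m_1n_1\cdots m_jn_j)\prod_{r\le j}\frac{\lambda(m_r)}{m_r^{v}\,n_r^{z+\delta_r}},$$
and put
$$G(s)=\frac{2s}{s^2-\tau^2}\prod_{r\le j}\gamma(s+\delta_r).$$
Let $\rho(n)=\prod_{p\mid n}\frac p{p+1}$ if $n$ is an odd square, and $\rho(n)=0$ otherwise. The diagonal term is
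$$\mathcal D_j=\frac1{2\pi i}\int_{(\varepsilon)}G(s)\,\check\Psi(\tfrac{js}2)\,X^{js/2}\,Z_\rho(\tfrac12,\tfrac12+s)\,ds .$$
Here $\int_{(c)}$ denotes integration up the line with real part $c$. The number $\varepsilon>0$ is fixed and small in terms of $\theta$, and $X$ is so large that $|\tau|\le\varepsilon/2$. Constants in exponents $O(\varepsilon)$ are absolute. Other implied constants may depend on $\varepsilon,\theta,P,\Phi$. All estimates are uniform in $t$.

**PROPOSITION 1.1.** *For $j=1,2$ we have $\mathcal S(A_j\mathcal M^j;\Psi)=\mathcal D_j+O(X^{O(\varepsilon)}/Y)$.*

**PROPOSITION 1.2.** *As $X\to\infty$ we have $\mathcal D_j=\check\Phi(0)\big(V_j(t)+V_j(-t)\big)+o(1)$, where*
$$V_1(t)=\frac{e^t}{2t}\big(tP(0)-P'(0)\big),\qquad V_2(t)=\frac{e^{2t}}{8t^3}\int_0^\infty\big(P''-2tP'+2t^2P\big)^2dx .$$

These are proved in Sections 3 and 4. In Section 5 we insert them in (1.1) and choose $P$.

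## 2. Preliminaries

Let $A>0$ be arbitrary. Stirling's formula gives $G(s)\ll(1+|s|)^{-A}$ in any fixed strip $\varepsilon\le\operatorname{Re}s\le c$, and also on $\operatorname{Re}s=-\frac18$. We have $\Psi\ll\mathcal L^2$, and $\check\Psi(w)\ll\mathcal L^2(1+|w|)^{-A}$ in fixed vertical strips. With $\hat P(\xi)=\int P(x)e^{\xi x}dx$, Fourier inversion and partial integration give
$$P(x)=\frac1{2\pi i}\int_{(c)}\hat P(\xi)e^{-\xi x}d\xi,\qquad \hat P(\xi)\ll\frac{e^{\theta\operatorname{Re}\xi}}{(1+|\xi|)^{A}}\quad(\operatorname{Re}\xi\ge0). \tag{2.1}$$
The other factors in our integrals grow at most polynomially, so these bounds justify the contour shifts below.

2.1. *The approximate functional equation.* For every odd $d>0$, square-free or not, put
$$F(d)=\frac1{2\pi i}\int_{(c)}G(s)\,d^{js/2}\,Z_{\chi_{8d}}(\tfrac12,\tfrac12+s)\,ds\qquad(c\ge\varepsilon). \tag{2.2}$$
The integrand equals $\frac{2s}{s^2-\tau^2}\mathcal M(d)^j\prod_r\Lambda_d(s+\delta_r)$. As $8d$ is not a square, $L(s,\chi_{8d})$ is entire, and so $F(d)$ does not depend on $c$.

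**LEMMA 2.1.** *If $d$ is odd and square-free, then $F(d)=A_j(d)\mathcal M(d)^j$.*

*Proof.* The integrand is odd in $s$, so the integral on $\operatorname{Re}s=-c$ is $-F(d)$. Between the two lines the only poles are $s=\pm\tau$, each with residue $A_j(d)\mathcal M(d)^j$. ∎

2.2. *Poisson summation.* For odd $n>0$ let $\iota_n$ be $1$ or $i$ according as $n\equiv1$ or $3\pmod4$. With $e(x)=e^{2\pi ix}$ and $k\neq0$, put
$$g_k(n)=\frac1{\iota_n\sqrt n}\sum_{b\bmod n}\Big(\frac bn\Big)e\Big(\frac{bk}n\Big),\qquad \Gamma_k(u)=\frac{\Gamma(u)}{2\pi^{u}}\Big(\cos\frac{\pi u}2+\operatorname{sgn}(k)\sin\frac{\pi u}2\Big).$$
The function $\Gamma_k$ is holomorphic for $\operatorname{Re}u>0$, and $\Gamma_k(u)\ll|u|^{\operatorname{Re}u-1/2}$ in fixed strips $\frac12\le\operatorname{Re}u\le c$.

**LEMMA 2.2.** (i) *The function $g_k$ is multiplicative and $|g_k(n)|\le\sqrt n$. If $p\nmid2k$, then $g_k(p)=\left(\frac kp\right)$ and $g_k(p^\nu)=0$ for $\nu\ge2$.*

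(ii) *If $W$ is smooth with compact support in $(0,\infty)$, $n$ is odd and $c>1$, then*
$$\sum_{d\text{ odd}}\Big(\frac{8d}n\Big)W(d)=\mathbf 1_{n=\square}\frac{\varphi(n)}{2n}\check W(0)+\sum_{k\ne0}(-1)^k\frac{g_k(n)}{\sqrt n}\,\frac1{2\pi i}\int_{(c)}\check W(-u)\Gamma_k(u)\Big(\frac n{|k|}\Big)^{u}du .$$

*Proof.* Multiplicativity follows from the Chinese remainder theorem and quadratic reciprocity, in the form $\iota_{mn}=\left(\frac mn\right)\left(\frac nm\right)\iota_m\iota_n$ for coprime $m,n$. The bound is trivial, and the value of $g_k(p)$ is due to Gauss. For $\nu\ge2$, replacing $b$ by $b+p$ multiplies the sum by $e(k/p^{\nu-1})\ne1$, so the sum vanishes.

For (ii), let $L_n(w)=\sum_{d\text{ odd}}\left(\frac{8d}n\right)d^{-w}$. Its coefficients have period $2n$. Its only possible pole is a simple one at $w=1$, with residue $\mathbf 1_{n=\square}\varphi(n)/2n$. Writing $d=n+2b$ gives
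$$\sum_{\substack{d\bmod 2n\\ d\text{ odd}}}\Big(\frac{8d}n\Big)e\Big(\frac{kd}{2n}\Big)=(-1)^k\iota_n\sqrt n\,g_k(n).$$
Hurwitz's formula [2, Theorem 12.6] states that, for $0<x\le1$ and $\operatorname{Re}u>1$,
$$\zeta(1-u,x)=\frac{\Gamma(u)}{(2\pi)^u}\sum_{k\ge1}\frac{e^{-i\pi u/2}e(kx)+e^{i\pi u/2}e(-kx)}{k^u}.$$
Apply it with $x=d/2n$ and use $g_{-k}(n)=\left(\frac{-1}n\right)g_k(n)$. For either value of $n\bmod4$ we obtain
$$L_n(1-u)=n^{u-1/2}\sum_{k\ne0}(-1)^kg_k(n)\Gamma_k(u)|k|^{-u}.$$
By Mellin inversion, the sum in (ii) is $\frac1{2\pi i}\int_{(-1)}\check W(-u)L_n(1-u)\,du$. Moving the line to $\operatorname{Re}u=c$ proves the formula. ∎

2.3. *A bound for $Z_f$.* For a real primitive character $\chi$, possibly trivial, put
$$D(\chi)=\int_{-\infty}^\infty\Big|\sum_{m\le M}\frac{\mu(m)\chi(m)}{m^{1/2+iy}}\Big|\frac{dy}{1+y^2},\qquad B(\chi,z)=D(\chi)^j\prod_{r\le j}|L(z+\delta_r,\chi)| .$$

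**LEMMA 2.3.** *Let $f$ be multiplicative with $|f(n)|\le\sqrt n$, and let $Q$ be a positive integer. Suppose that for every $p\nmid Q$ we have $f(p)=\chi(p)$ and $|f(p^\nu)|\le1$ for all $\nu$. Then $Z_f(v,z)/\prod_rL(z+\delta_r,\chi)$ continues holomorphically to $v\in\mathbb C$, $\operatorname{Re}z\ge\frac12+\varepsilon$. If also $\operatorname{Re}v\le\frac12$, then*
$$Z_f(v,z)\ll Q^\varepsilon X^{O(\varepsilon)}(1+|v|)^4M^{j(1/2-\operatorname{Re}v)}B(\chi,z).$$

*Proof.* Define $h$ by the identity of formal Dirichlet series in $2j$ variables
$$\sum_{\mathbf m,\mathbf n}f(m_1n_1\cdots m_jn_j)\prod_r\frac{\mu(m_r)}{m_r^{x_r}n_r^{y_r}}=\prod_r\frac{L(y_r,\chi)}{L(x_r,\chi)}\cdot\sum_{\mathbf b,\mathbf q}h(\mathbf b,\mathbf q)\prod_r b_r^{-x_r}q_r^{-y_r}.$$
The last series is an Euler product. Consider the coefficients of total degree $\nu\geq1$ in its factor at $p$. Their absolute values sum to $O(\nu^{O(1)}p^{\nu/2})$ in all cases. If $p\nmid Q$, they sum to $O(\nu^{O(1)})$, and they vanish when $\nu=1$. Hence
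$$\sum_{\mathbf b,\mathbf q}|h(\mathbf b,\mathbf q)|\prod_r(b_rq_r)^{-(1+\varepsilon)/2}\le\prod_{p\mid Q}O(1)\prod_{p\nmid Q}\big(1+O(p^{-1-\varepsilon})\big)\ll Q^\varepsilon. \tag{2.3}$$
Comparing coefficients and inserting the weights $P(\log m_r/\mathcal L)$, we get for large $\operatorname{Re}z$
$$Z_f(v,z)=\prod_rL(z+\delta_r,\chi)\cdot\sum_{\mathbf b,\mathbf q}h(\mathbf b,\mathbf q)\prod_r\frac{U(b_r)}{q_r^{z+\delta_r}},$$
where
$$U(b)=\sum_{m\le M}\frac{\mu(m)\chi(m)}{(bm)^v}P\Big(\frac{\log bm}{\mathcal L}\Big).$$
Since $U(b)=0$ for $b>M$, the continuation follows from (2.3).

Now let $\operatorname{Re}v\le\frac12$, and use (2.1) on the line $\xi=\mathcal L(\frac12+iy-v)$, $y\in\mathbb R$. There $\hat P(\xi)\ll M^{1/2-\operatorname{Re}v}(1+|v|)^2/(1+y^2)$, and so
$$U(b)\ll\mathcal L\,(1+|v|)^2M^{1/2-\operatorname{Re}v}\,b^{-1/2}D(\chi).$$
For $b\le M$ we have $b^{-1/2}\le X^\varepsilon b^{-(1+\varepsilon)/2}$, so (2.3) gives the bound. ∎

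2.4. *The quadratic large sieve.* Let $S(K)$ be the set of real primitive characters of conductor at most $K$. Heath-Brown [10, Corollary 2 and Theorem 2] proved that, for $K,N\ge1$, complex $a_n$ and real $y$,
$$\sum_{\chi\in S(K)}\Big|\sum_{n\le N}a_n\chi(n)\Big|^2\ll(KN)^\varepsilon(K+N)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|, \tag{2.4}$$
$$\sum_{\chi\in S(K)}|L(\tfrac12+iy,\chi)|^4\ll\big(K(1+|y|)\big)^{1+\varepsilon}. \tag{2.5}$$

**LEMMA 2.4.** *For $K\ge1$ and $\operatorname{Re}z=\frac12+\varepsilon$,*
$$\sum_{\chi\in S(K)}B(\chi,z)\ll(KX)^{O(\varepsilon)}|z|^2\big(K+M\sqrt K\big).$$

*Proof.* Apply (2.4) to the square of the Dirichlet polynomial in $D(\chi)$, and use Hölder's inequality in $y$. This gives $\sum_\chi D(\chi)^4\ll(KX)^{O(\varepsilon)}(K+M^2)$.

Next, $\sum_\chi|L(s,\chi)|^4\ll K^{1+\varepsilon}|s|^4$ uniformly for $\frac12\le\operatorname{Re}s\le\frac34$. Indeed $\zeta(s)\ll|s|$ there. For the other characters, use (2.5) and the Phragmén–Lindelöf principle for $s^{-2}\sum_{\chi\ne1}c_\chi L(s,\chi)^4$ in $\frac12\le\operatorname{Re}s\le2$, with arbitrary $|c_\chi|=1$.

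As $B(\chi,z)\le1+D(\chi)^2\sum_r|L(z+\delta_r,\chi)|^2$, Cauchy's inequality completes the proof. ∎

## 3. Proof of Proposition 1.1

3.1. *The square-free sieve.* By Lemma 2.1,
$$\mathcal S(A_j\mathcal M^j;\Psi)=\frac{\pi^2}{4X}\sum_{d\text{ odd}}F(d)\Psi\Big(\frac dX\Big)\sum_{a^2\mid d}\mu(a).$$
Write $d=b^2d_0$ with $d_0$ square-free, so that $a\mid b$. Take $c=\varepsilon$ in (2.2). Apply Lemma 2.3 with $f=\chi_{8d}$, $\chi=\chi_{8d_0}$ and $Q=b$, and sum over $d_0\le X/b^2$ by Lemma 2.4. The terms with $a>Y$ then contribute
$$\ll X^{-1+O(\varepsilon)}\sum_{Y<b\le\sqrt X}\Big(\frac X{b^2}+\frac{M\sqrt X}b\Big)\ll\frac{X^{O(\varepsilon)}}Y .$$
The remaining terms give
$$\frac{\pi^2}4\sum_{\substack{a\le Y\\ a\text{ odd}}}\mu(a)T(a),\qquad T(a)=\frac1X\sum_{d\text{ odd}}F(a^2d)\Psi\Big(\frac{a^2d}X\Big).$$

Let $c\ge2$ be fixed. In $T(a)$, take the integral (2.2) on $\operatorname{Re}s=c+1$ and expand the Dirichlet series. Put $n=m_1n_1\cdots m_jn_j$. Then $\chi_{8a^2d}(n)$ equals $\left(\frac{8d}n\right)$ if $(n,2a)=1$, and is zero otherwise. Apply Lemma 2.2 with
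$$W(x)=\frac{(a^2x)^{js/2}}X\Psi\Big(\frac{a^2x}X\Big),\qquad \check W(-u)=a^{2u-2}X^{js/2-u}\check\Psi(\tfrac{js}2-u).$$
We obtain $T(a)=T_0(a)+\sum_{k\ne0}(-1)^kT_k(a)$, where $T_0(a)$ comes from the term $\mathbf 1_{n=\square}$, and
$$T_k(a)=\frac1{(2\pi i)^2}\int_{(c)}\int_{(c+1)}G(s)\Gamma_k(u)\frac{a^{2u-2}}{|k|^u}X^{js/2-u}\,\check\Psi(\tfrac{js}2-u)\,Z_f(1-u,1+s-u)\,ds\,du . \tag{3.1}$$
Here $f(n)=g_k(n)$ if $(n,2a)=1$, and $f(n)=0$ otherwise. On these lines $|f(n)|\le\sqrt n$ gives $Z_f\ll M^{j(c+1/2)}$, and all the sums and integrals converge absolutely.

3.2. *The zero frequency.* The sum $\frac{\pi^2}4\sum_a\mu(a)T_0(a)$ is the integral defining $\mathcal D_j$, except that for odd squares $n$ the value $\rho(n)$ is replaced by
$$\frac{\pi^2}4\cdot\frac{\varphi(n)}{2n}\sum_{\substack{a\le Y\\ (a,2n)=1}}\frac{\mu(a)}{a^2}=\rho(n)+O\Big(\frac1Y\Big).$$
We may take the line to be $\operatorname{Re}s=\varepsilon$, since for $\operatorname{Re}s\ge\varepsilon$
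$$\sum_{m_1n_1\cdots m_jn_j=\square}\ \prod_r\Big|\frac{\lambda(m_r)}{m_r^{1/2}n_r^{1/2+s+\delta_r}}\Big|\ll X^\varepsilon\sum_{n=\square}\frac{d_4(n)}{n^{(1+\varepsilon)/2}}\ll X^\varepsilon,$$
where $d_4$ is the fourfold divisor function. The same bound shows that the zero frequency contributes $\mathcal D_j+O(X^{O(\varepsilon)}/Y)$.

3.3. *The nonzero frequencies.* It remains to show that
$$\sum_{k\ne0}|T_k(a)|\ll X^{O(\varepsilon)}Y^{-2}\qquad(a\le Y). \tag{3.2}$$
If $j=1$, estimating (3.1) trivially gives
$$T_k(a)\ll_c|k|^{-c}X\big(MY^2/\sqrt X\big)^c=|k|^{-c}XY^{-2c}.$$
This proves (3.2) when $c$ is large enough in terms of $\theta$.

Let $j=2$. Take $c=2$ and substitute $s=u+w$, so that
$$T_k(a)=\frac1{(2\pi i)^2}\int_{(2)}\int_{(1)}G(u+w)\Gamma_k(u)\frac{a^{2u-2}}{|k|^u}X^{w}\,\check\Psi(w)\,Z_f(1-u,1+w)\,dw\,du .$$
Let $\chi^{(k)}$ be the primitive character attached to $\mathbb Q(\sqrt k)$, which is trivial when $k$ is a square. By Lemma 2.2(i), Lemma 2.3 applies with $\chi=\chi^{(k)}$ and $Q=2a|k|$. So in the region $\operatorname{Re}u\ge\frac12$, $\operatorname{Re}w\ge-\frac12+\varepsilon$, the integrand is a holomorphic multiple of
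$$\check\Psi(w)\,L(1+w+i\tau,\chi^{(k)})\,L(1+w-i\tau,\chi^{(k)}).$$
When $k$ is a square the $L$-functions have simple poles at the two distinct points $w=\pm i\tau$. By (1.2), $\check\Psi$ vanishes at both. *The integrand is therefore holomorphic in the whole region, for every $k$.*

Move $w$ to $\operatorname{Re}w=-\frac12+\varepsilon$. Then move $u$ to $\operatorname{Re}u=\sigma$, where $\sigma=\frac12$ if $|k|\le M^2$ and $\sigma=2$ otherwise. Apply the bound of Lemma 2.3. The $u$-integral of $|G(u+w)\Gamma_k(u)|(1+|u|)^4$ is $\ll(1+|w|)^6$, which the decay of $\check\Psi(w)$ absorbs. With $z=1+w$ we get
$$T_k(a)\ll X^{-1/2+O(\varepsilon)}Y^2\,\frac{|k|^\varepsilon}M\Big(\frac{M^2}{|k|}\Big)^\sigma\int_{(1/2+\varepsilon)}B(\chi^{(k)},z)\frac{|dz|}{|z|^4}.$$
Write $k=k_0b^2$ with $k_0$ square-free. Then $\chi^{(k)}$ determines $k_0$ and has conductor at most $4|k_0|$. By Lemma 2.4,
$$\sum_{0<|k|\le K}B(\chi^{(k)},z)\le\sum_{b\le\sqrt K}\ \sum_{\chi\in S(4K/b^2)}B(\chi,z)\ll(KX)^{O(\varepsilon)}|z|^2\big(K+M\sqrt K\big).$$
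Split the sum into blocks $K/2<|k|\le K$, with $K=2^\nu M^2\ge1$ and $\nu\in\mathbb Z$. On such a block,
$$\frac1M\Big(\frac{M^2}K\Big)^\sigma\big(K+M\sqrt K\big)\ll M\min\Big(1,\frac{M^2}K\Big).$$
Summing over the blocks gives $\sum_k|T_k(a)|\ll X^{O(\varepsilon)}Y^2M/\sqrt X$. This is (3.2), and Proposition 1.1 follows. ∎

## 4. Proof of Proposition 1.2

4.1. *Reduction to two residues.* For $\alpha_r,\beta_r$ with positive real parts, let
$$R(\boldsymbol\alpha;\boldsymbol\beta)=\sum_{\mathbf m,\mathbf n}\rho(m_1n_1\cdots m_jn_j)\prod_{r\le j}\frac{\mu(m_r)}{m_r^{1/2+\beta_r}n_r^{1/2+\alpha_r}} .$$
Reading off the terms with $m_1n_1\cdots m_jn_j=p^2$ in the Euler product, we find
$$R(\boldsymbol\alpha;\boldsymbol\beta)=H(\boldsymbol\alpha;\boldsymbol\beta)\,\frac{\prod_{r\le r'}\zeta(1+\alpha_r+\alpha_{r'})\prod_{r<r'}\zeta(1+\beta_r+\beta_{r'})}{\prod_{r,r'}\zeta(1+\alpha_r+\beta_{r'})} . \tag{4.1}$$
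When all real parts exceed $-\frac15$, the Euler factors of $H$ are $1+O(p^{-6/5})$. So $H$ is holomorphic and bounded there.

At the origin every Euler factor of $R$ equals $1$, because $\sum_{m\mid n}\mu(m)=0$ for $n>1$. The local factors of the zeta functions cancel there too, since (4.1) has $j^2$ of them in the numerator and $j^2$ in the denominator. Hence $H(\mathbf 0;\mathbf 0)=1$.

By (2.1),
$$Z_\rho(\tfrac12,\tfrac12+s)=\frac1{(2\pi i)^j}\int\!\cdots\!\int R(\boldsymbol\alpha;\boldsymbol\xi/\mathcal L)\prod_r\hat P(\xi_r)\,d\xi_r,\qquad\alpha_r=s+\delta_r,$$
where we take $\operatorname{Re}\xi_r=(\frac18+\varepsilon)\mathcal L$. Insert this in $\mathcal D_j$ and move $s$ to $\operatorname{Re}s=-\frac18$. The zeta functions in the denominator keep their arguments in the half-plane $\operatorname{Re}\ge1+\varepsilon/2$. By (2.1), the new integral is
$$\ll X^{O(\varepsilon)}\big(M/\sqrt X\big)^{j/8}=o(1).$$
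The numerator of (4.1) has a simple pole at $s=0$, which is cancelled by the zero of $G$. For $j=2$ it also has simple poles at $s=\pm i\tau$, which are cancelled by (1.2). Only the poles of $G$ at $s=\pm\tau$ remain. Replacing $t$ by $-t$ interchanges their residues, so it suffices to treat $s=\tau$.

4.2. *The residue at $s=\tau$.* Put $\kappa_r=\mathcal L(\tau+\delta_r)$. Thus $\kappa_1=t$ if $j=1$, and $\kappa_1,\kappa_2=(1\pm i)t$ if $j=2$. We have $\check\Psi(j\tau/2)=j\check\Phi(j\tau/2)$, $X^{j\tau/2}=e^{jt}$ and $\gamma(0)=1$. So the residue is
$$\big(j\check\Phi(0)+o(1)\big)\frac{e^{jt}}{(2\pi i)^j}\int\!\cdots\!\int R(\boldsymbol\kappa/\mathcal L;\boldsymbol\xi/\mathcal L)\prod_r\hat P(\xi_r)\,d\xi_r . \tag{4.2}$$
Since $|\kappa_r|\le\sqrt2$, we may move each $\xi_r$ to $\operatorname{Re}\xi_r=2$ without meeting a pole.

For $\operatorname{Re}y\ge\frac12$ we have
$$\zeta(1+y/\mathcal L)\ll\mathcal L,\qquad \zeta(1+y/\mathcal L)^{-1}\ll|y|^2/\mathcal L .$$
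The second bound follows from the pole of $\zeta$ when $|y|/\mathcal L$ is small, and otherwise from $|\zeta(1+y/\mathcal L)^{-1}|\le\zeta(1+\frac1{2\mathcal L})$. Also $2\le|\kappa_r+\kappa_{r'}|\le2\sqrt2$, so the remaining zeta factors are $O(\mathcal L)$. The powers of $\mathcal L$ in (4.1) therefore cancel, and $R$ is bounded in (4.2) by a fixed polynomial in the $|\xi_r|$.

As $X\to\infty$, uniformly for $|t|=1$ and bounded $\xi_r$, the function $R$ tends to
$$\frac{\xi_1+t}{2t}\quad(j=1),\qquad\qquad\frac{(\xi_1^2+2t\xi_1+2t^2)(\xi_2^2+2t\xi_2+2t^2)}{16t^3(\xi_1+\xi_2)}\quad(j=2).$$
By the rapid decay of $\hat P$, we may pass to the limit in (4.2). For $j=2$ write $(\xi_1+\xi_2)^{-1}=\int_0^\infty e^{-(\xi_1+\xi_2)x}dx$. Differentiating (2.1) gives
$$\frac1{2\pi i}\int_{(2)}\xi^\nu\hat P(\xi)e^{-\xi x}d\xi=(-1)^\nu P^{(\nu)}(x).$$
In both cases it follows that (4.2) equals $\check\Phi(0)V_j(t)+o(1)$. ∎

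## 5. The choice of mollifier: proof of Theorem 1

By (1.1) and the two propositions, the $j$-th mollified moment tends to $\check\Phi(0)$ times the constant Laurent coefficient of $2V_j(t)$. For $j=1$ this coefficient is
$$J:=P(0)-P'(0)=\int_0^\infty(1+x)P''(x)\,dx .$$
For $j=2$ put $I=\int_0^\infty P''(x)^2dx$. On expanding the square in $V_2$, the coefficients of $t$, $t^2$ and $t^3$ are exact derivatives. Hence
$$2V_2(t)=\frac{e^{2t}}{4t^3}\Big(I+2tP'(0)^2-4t^2P(0)P'(0)+4t^3P(0)^2+O(t^4)\Big),$$
whose constant coefficient is $\frac13I+J^2$. We have proved that
$$\mathcal S\big(L(\tfrac12,\chi_{8d})\mathcal M;\Phi\big)\to\check\Phi(0)J,\qquad \mathcal S\big(L(\tfrac12,\chi_{8d})^2\mathcal M^2;\Phi\big)\to\check\Phi(0)\big(J^2+\tfrac13I\big). \tag{5.1}$$

Let $\psi$ be smooth and not identically zero, with $0\le\psi\le1$ and compact support in $(0,\theta)$. Define
$$P(x)=\int_x^\infty(y-x)(1+y)\psi(y)\,dy\qquad(x\ge0),$$
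and extend $P$ to a real, smooth, compactly supported function on $\mathbb R$. Then $P''(x)=(1+x)\psi(x)$ for $x\geq0$, so that
$$J=\int_0^\theta(1+x)^2\psi(x)\,dx,\qquad I\le J .$$
Take $0\le\Phi\le1$, not identically zero. Let $N(X)$ be the sum on the left in Theorem 1. Since $L(\frac12,\chi_{8d})\mathcal M(d)$ is real, Cauchy's inequality and (5.1) give
$$\liminf_{X\to\infty}\frac{N(X)}{4X/\pi^2}\ \ge\ \check\Phi(0)\,\frac{J^2}{J^2+\frac13I}\ \ge\ \check\Phi(0)\,\frac{3J}{3J+1}.$$
By choosing $\Phi$, $\theta$ and $\psi$ suitably, we can make $\check\Phi(0)$ arbitrarily close to $1$ and $3J$ arbitrarily close to $3\int_0^1(1+x)^2dx=7$. The lower limit is therefore at least $\frac78$. Since $\sum_{d\le X}\mu(2d)^2\sim4X/\pi^2$, Theorem 1 follows. ∎

## References

[1] J. C. Andrade and C. G. Best, Mollified moments of quadratic Dirichlet $L$-functions over function fields, arXiv:2201.11005.

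[2] T. M. Apostol, *Introduction to Analytic Number Theory*, Springer, 1976.

[3] M. Čech, The ratios conjecture for real Dirichlet characters and multiple Dirichlet series, *Trans. Amer. Math. Soc.* **377** (2024).

[4] S. Chowla, *The Riemann Hypothesis and Hilbert's Tenth Problem*, Gordon and Breach, 1965.

[5] J. B. Conrey and B. Rodgers, Averages of quadratic twists of long Dirichlet polynomials, arXiv:2208.01783.

[6] J. B. Conrey and N. C. Snaith, Applications of the $L$-functions ratios conjectures, *Proc. London Math. Soc.* **94** (2007), 594–646.

[7] J. B. Conrey and K. Soundararajan, Real zeros of quadratic Dirichlet $L$-functions, *Invent. Math.* **150** (2002), 1–44.

[8] A. Diaconu, D. Goldfeld and J. Hoffstein, Multiple Dirichlet series and moments of zeta and $L$-functions, *Compositio Math.* **139** (2003), 297–360.

[9] B. Green and T. Tao, Linear equations in primes, *Ann. of Math.* **171** (2010), 1753–1850.

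[10] D. R. Heath-Brown, A mean value estimate for real character sums, *Acta Arith.* **72** (1995), 235–275.

[11] M. Jutila, On the mean value of $L(\frac12,\chi)$ for real characters, *Analysis* **1** (1981), 149–161.

[12] P. Koymans, C. Pagano and M. Shusterman, Chowla's non-vanishing conjecture over $\mathbb F_q(T)$, arXiv:2609.11855.

[13] X. Li, Moments of quadratic twists of modular $L$-functions, arXiv:2208.07343.

[14] A. E. Özlük and C. Snyder, On the distribution of the nontrivial zeros of quadratic $L$-functions close to the real axis, *Acta Arith.* **91** (1999), 209–228.

[15] J. Shen, Chowla's nonvanishing conjecture over global function fields of odd characteristic, arXiv:2612.34089.

[16] K. Soundararajan, Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$, *Ann. of Math.* **152** (2000), 447–488.

[17] K. Soundararajan and M. P. Young, The second moment of quadratic twists of modular $L$-functions, *J. Eur. Math. Soc.* **12** (2010), 1097–1116.

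[18] M. P. Young, The first moment of quadratic Dirichlet $L$-functions, *Acta Arith.* **138** (2009), 73–99.
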